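# A short proof of the emitter–receiver factorization of the Conley connection map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez-Gabites proved that the connection homomorphism of an attractor–repeller decomposition of a continuous map factors as $\Omega\circ\tau\circ\partial_F$. The repeller emits a class, the class is trimmed to a neighbourhood of the connecting orbits, and the attractor receives it. We give a short proof under the same hypotheses. A compactness lemma produces one commutative square of spaces, and the theorem is the naturality of the boundary operator for that square.

## 1. Introduction

An attractor–repeller decomposition $\{A,R\}$ of an isolated invariant set $S$ has a connection homomorphism $\Gamma:CH_q(R)\to CH_{q-1}(A)$. For flows, McCord [Mc] proved that $\Gamma$ is additive over separated families of connecting orbits and studied it for hyperbolic critical points. Sánchez-Gabites [SG, Theorem 22] proved the factorization $\Gamma=\Omega\tau\partial_F$, up to shift equivalences, for continuous maps that need not be invertible. I know of no other proof. Numbers in [SG] refer to the arXiv version, which is the one I consulted.

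The proof in [SG] has three stages. It treats special filtration pairs by naturality of the boundary operator. It then changes the pair for $R$, through an auxiliary family of enlarged exit sets. Finally it changes the pair for $A$. This requires a series of results on how each construction depends on its choices: Example 6, Lemma 12, Proposition 16, Remark 18, Proposition 20, Theorem 21, and a restriction property of $\Omega$.

**What is new.** We replace those results and the case distinction by one observation. Consider a continuous map from a compact set to an index space $N/L$ which equals a fixed iterate of the dynamics wherever it avoids the base point. *Up to further iteration, such a map is determined by the preimage of the local stable set* (Lemma 1). The possible preimages are exactly the admissible sets of [SG] (Lemma 2).

This lets us treat arbitrary filtration pairs at once, before taking homology. It also gives the formula for any standard shift equivalences, with the exact time shift. Lemma 1 extends the uniqueness lemma of Franks and Richeson for standard shift equivalences [FR, Lemma 4.6] to maps that need not be equivariant or have a shift inverse.

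The definitions of $\partial_F$ and $\Omega$, and the final use of naturality, are from [SG]. No result of [SG] is assumed. In particular, Section 4 proves that the two maps are well defined.

## 2. Definitions and statement

Let $M$ be a smooth or triangulable manifold and $f:M\to M$ a continuous map. We write $H_*$ for Čech homology over a field $\mathbb K$. Integer coefficients are treated in Section 6.

We use naturality of the boundary operator, excision, and, for compact pairs, continuity and strong excision $H_*(T,T')\cong H_*(T/T',*)$ [ES, Chapters IX–X]. Like [SG], we also use that Čech and singular homology agree naturally on pairs of metrizable ANRs. (The subspace need not be closed. For an ANR, the map from singular homology to the homology of the nerves is an isomorphism of pro-groups [MS], and the five lemma for pro-groups extends this to pairs.)

### Index spaces

A *filtration pair* for an isolated invariant set $I$ is a pair of compact sets $L\subseteq N$, each the closure of its interior, such that:

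- $I$ is the maximal invariant subset of $\overline{N\setminus L}$;
- $L$ is a neighbourhood in $N$ of $\{x\in N:f(x)\notin\operatorname{int}N\}$;
- $f(L)\cap\overline{N\setminus L}=\emptyset$.

It follows that $f(N\setminus L)\subseteq\operatorname{int}N$, that $f(L)\cap N\subseteq L$, and that $N\setminus L$ is a neighbourhood of $I$.

We call $E=N/L$ an *index space* for $I$. Its base point is $*$, an added isolated point if $L=\emptyset$. Let $\pi_E:N\to E$ be the projection, and identify $E\setminus\{*\}$ with $N\setminus L$. Define $g:E\to E$ by $g(*)=*$ and $g(x)=\pi_Ef(x)$ otherwise. We use the same letter $g$ on every index space. The local stable set and its complement are
$$E^+=\{x\in E:g^k(x)\ne *\text{ for all }k\ge0\},\qquad B_E=E\setminus E^+ .$$

A *shift equivalence* $r:E\to E'$ is a pointed continuous map commuting with $g$, for which there is another such map $r':E'\to E$ with $r'r=g^m$ and $rr'=g^m$ for some $m$. It is *standard, with delay $a\ge0$*, if $r(x)=f^a(x)$ whenever $r(x)\ne*$. For example, $g^k$ is a standard shift equivalence with delay $k$.

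We use three foundational facts, all also used in [SG].

- **(F1)** The map $g$ is continuous, and is constant near $*$ [FR, Theorem 3.8].
- **(F2)** There is a standard shift equivalence between any two index spaces for $I$ [FR, Theorem 4.3 and Lemma 4.5]. The appendix reproves this from Lemmas 1 and 2.
- **(F3)** The set $I$ has a filtration pair homeomorphic to a finite simplicial pair [FR, Theorem 3.7].

### The Conley index

Homology groups on which $g$ acts are $\mathbb K[t]$-modules, with $t=g_*$. An element $v$ is *algebraic* if $(1-t\,u(t))v=0$ for some polynomial $u$. Such polynomials $1-tu$ are closed under multiplication, so the algebraic elements form a submodule. The map $t$ is bijective on this submodule, because $v=t\,(u(t)v)=u(t)(tv)$. Module homomorphisms preserve algebraic elements.

The Conley index $CH_*(E)$ is the submodule of algebraic elements of $H_*(E,*)$.

### The emitter

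Let $W$ be the set of points that have a backward orbit in $N$, and let $F=W\cap L$. These sets are compact, since the backward orbits form a closed subset of $N^{\mathbb N}$.

By Lemma 3 below, each $z\in CH_q(E)$ equals $(\pi_E)_*w$ for a unique algebraic class $w\in H_q(W,F)\cong H_q(W/F,*)$. Put
$$\partial_Fz=\partial w\in H_{q-1}(F).$$

### The receiver

Let $i:(E,*)\to(E,B_E)$ be the inclusion. By Lemma 4 below, there is a unique module homomorphism
$$\omega:H_*(E,B_E)\to CH_*(E)$$
which kills $\bigcup_k\ker t^k$ and satisfies $\omega i_*=\mathrm{id}$ on $CH_*(E)$.

A compact pair $(Z,Z_0)$ in $M$ is *admissible* for $E$ if there are $n\ge0$ and a neighbourhood $U$ of $Z_0$ in $Z$ with
$$f^n(Z_0)\subseteq E^+,\qquad f^n(U\setminus Z_0)\subseteq N\setminus E^+. \tag{1}$$
We may take $U$ compact. The receiver is
$$\Omega:\ H_*(Z,Z\setminus Z_0)\cong H_*(U,U\setminus Z_0)\xrightarrow{(\pi_Ef^n)_*}H_*(E,B_E)\xrightarrow{t^{-n}\omega}CH_*(E).$$
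By Lemma 5 below, it does not depend on $n$ or $U$.

### The connection homomorphism

Let $\{A,R\}$ be an attractor–repeller decomposition of an isolated invariant set $S$. Thus $A,R\subseteq S$ are disjoint isolated invariant sets, and every full orbit in $S$ not contained in one of them runs from $R$ to $A$.

Take $N_0\supseteq N_1\supseteq N_2$ such that $(N_0,N_2)$, $(N_0,N_1)$ and $(N_1,N_2)$ are filtration pairs for $S$, $R$ and $A$ respectively [FR, Section 7]. Put
$$X=N_0/N_2,\qquad Y=N_1/N_2\subseteq X,\qquad p:X\to X/Y=N_0/N_1 .$$
The inclusion $Y\subseteq X$ and the projection $p$ commute with $g$. The connection homomorphism $\Gamma:CH_q(X/Y)\to CH_{q-1}(Y)$ is the restriction of the module homomorphism
$$H_q(X/Y,*)\xrightarrow{p_*^{-1}}H_q(X,Y)\xrightarrow{\partial}H_{q-1}(Y,*).$$

**Theorem.** *Let $P=N_R/L_R$ be any index space for $R$ with $N_R\subseteq N_0$, and let $W,F$ be its emitter sets. Let $Q=N_A/L_A$ be any index space for $A$. Then $(F,F\cap S)$ is admissible for $Q$.*

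*Moreover, let $r:P\to X/Y$ and $s:Y\to Q$ be any standard shift equivalences, with delays $a$ and $b$. Then*
$$s_*\,\Gamma\,r_*=t^{a+b}\,\Omega\,\tau\,\partial_F\ :\ CH_q(P)\to CH_{q-1}(Q),$$
*where $\tau:H_{q-1}(F)\to H_{q-1}(F,F\setminus S)$ is induced by inclusion.*

The maps $r$ and $s$ exist by (F2). The maps $r_*$, $s_*$ and $t^{a+b}$ are isomorphisms of Conley indices induced by shift equivalences. The condition $N_R\subseteq N_0$ is exactly the meaning of "sufficiently small" in [SG, §7.2]. So this statement contains [SG, Theorem 22].

## 3. Standard maps

Let $E=N/L$ be an index space for $I$. We begin with two observations.

**(A)** *Every compact subset of $B_E$ is sent to $*$ by all large powers of $g$.*

Indeed, let $O$ be the interior of $g^{-1}(*)$, which contains $*$ by (F1). Then $B_E$ is the increasing union of the open sets $g^{-k}(O)$. This also shows that $E^+$ is compact.

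**(B)** *If $x$ has a backward orbit in $N$, then $\pi_E(x)\in E^+$ if and only if $x\in I$.*

Indeed, if $\pi_E(x)\in E^+$, the forward orbit of $x$ lies in $N\setminus L$. So does the backward orbit, because $f(L)\cap N\subseteq L$. Hence $x\in I$. The converse is clear.

**Definition.** Let $Z\subseteq M$ be compact. A continuous map $h:Z\to E$ is *standard, with delay $n\ge0$*, if $h(x)=f^n(x)$ whenever $h(x)\ne*$. Its *core* is $h^{-1}(E^+)$.

The projection $\pi_E$ is standard with delay $0$. Following a standard map by a standard shift equivalence $r:E\to E'$, such as a power of $g$, *adds the delays and preserves the core*. For the second assertion, note that $r(B_E)\subseteq B_{E'}$. Conversely, $r(x)\in B_{E'}$ implies $g^m(x)=r'r(x)\in B_E$, and so $x\in B_E$.

**Lemma 1 (uniqueness).** *If standard maps $h,h':Z\to E$ with delays $n,n'$ have the same core, then $g^{m-n}h=g^{m-n'}h'$ for all large $m$.*

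*Proof.* Composing one map with a power of $g$, we may assume $n=n'$. The set $D=h^{-1}(*)\cup h'^{-1}(*)$ is compact and misses the common core. Outside $D$, both maps equal $f^n$. Both send $D$ into $B_E$, so by (A) all large powers of $g$ send $h(D)\cup h'(D)$ to $*$. ∎

**Lemma 2 (existence).** *A compact pair $(Z,Z_0)$ is admissible for $E$ if and only if $Z_0$ is the core of a standard map $h:Z\to E$. Given $n$ and a compact $U$ satisfying (1), one can take $h|_U=g^k\pi_Ef^n$, with delay $n+k$, for some $k$.*

*Proof.* If $h$ has delay $n$ and core $Z_0$, then (1) holds with $U=h^{-1}(E\setminus\{*\})$.

Conversely, assume (1) with $U$ compact. Then $\pi_Ef^n:U\to E$ is standard with core $Z_0$. The frontier of $U$ in $Z$ is compact and misses $Z_0$. By (A), some $g^k\pi_Ef^n$ sends this frontier to $*$. Extend that map by $*$ to the rest of $Z$. ∎

## 4. The emitter and receiver are well defined

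Lemmas 3 and 4 correspond to Propositions 11 and 14 of [SG]. For the first we write the lift down explicitly. For the second we keep the reduction to ANRs from [SG], and do the algebra by inverting $t$.

**Lemma 3.** *Each $z\in CH_*(E)$ is the image of a unique algebraic class in $H_*(W/F,*)$.*

*Proof.* Regard $W/F$ as the subset $\pi_E(W)\cup\{*\}$ of $E$. It consists of the points that have a backward $g$-orbit. By compactness, $g$ maps $\bigcap_kg^k(E)$ onto itself, so $W/F=\bigcap_kg^k(E)$. Continuity gives
$$H_*(W/F,*)=\varprojlim_k H_*(g^k(E),*).$$
Let $\gamma_k:H_*(E,*)\to H_*(g^k(E),*)$ be induced by $g^k$, and put
$$w=(\gamma_k\,t^{-k}z)_{k\ge0}.$$
This sequence is coherent, since $\gamma_{k+1}$ followed by inclusion is $\gamma_kt$. Its zeroth term is $z$. The assignment $z\mapsto w$ is a module homomorphism, so $w$ is algebraic.

If $w'$ is any algebraic lift of $z$, then $t^{-k}w'$ lifts $t^{-k}z$. So the $k$th term of $w'=t^k(t^{-k}w')$ is $\gamma_kt^{-k}z$, and $w'=w$. ∎

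**Lemma 4.** *The map $i_*$ embeds $CH_*(E)$ in $H_*(E,B_E)$ as a complement of $\bigcup_k\ker t^k$.*

*Proof.* The kernel of a localization map $V\to V[t^{-1}]$ is $\bigcup_k\ker t^k$. It therefore suffices to show that both maps
$$CH_*(E)\longrightarrow H_*(E,*)[t^{-1}]\longrightarrow H_*(E,B_E)[t^{-1}] \tag{2}$$
are bijective. Since $t$ is invertible on all three terms, a shift equivalence induces an isomorphism of the corresponding diagrams (2). By (F2) and (F3), we may assume that $E$ is a finite CW complex. Then $E$ and its open subset $B_E$ are ANRs, and we may use singular homology.

The space $H_*(E,*)$ is now finite dimensional, so it equals $\ker t^d\oplus\operatorname{im}t^d$ for large $d$. The second summand contains $CH_*(E)$, and equals it by the Cayley–Hamilton theorem. Hence the first map is bijective.

Singular cycles have compact support, so (A) gives $H_*(B_E,*)[t^{-1}]=0$. Localization is exact, so the sequence of the triple $(E,B_E,*)$ shows that the second map is bijective. ∎

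**Lemma 5.** *Let $h:Z\to E$ be any standard map with delay $m$ and core $Z_0$, regarded as a map $(Z,Z\setminus Z_0)\to(E,B_E)$. For every choice of $n$ and $U$ in the definition of $\Omega$,*
$$\Omega=t^{-m}\,\omega\,h_* .$$

*Proof.* By Lemma 1, the right side does not depend on $(h,m)$. For the map that Lemma 2 builds from $(n,U)$, its restriction to $H_*(U,U\setminus Z_0)$ is $t^{-n-k}\omega\,t^k(\pi_Ef^n)_*=t^{-n}\omega\,(\pi_Ef^n)_*$. ∎

## 5. Proof of the theorem

Every point of $W$ has a backward orbit in $N_R\subseteq N_0$. By (B), the standard maps
$$r\pi_P,\quad p\pi_X\ :\ W\to X/Y$$
both have core $R$. Their delays are $a$ and $0$. By Lemma 1, there is $k\ge0$ such that, on $W$,
$$g^kr\,\pi_P=p\,h,\qquad\text{where } h=g^{k+a}\pi_X|_W:W\to X .$$
The left side sends $F$ to $*$, so $h(F)\subseteq Y$. We have obtained a commutative square of pairs:
$$
\begin{array}{ccc}
(W,F)&\xrightarrow{\quad h\quad}&(X,Y)\\[2pt]
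{\scriptstyle\pi_P}\big\downarrow&&\big\downarrow{\scriptstyle p}\\[2pt]
(P,*)&\xrightarrow{\ \ g^kr\ \ }&(X/Y,*).
\end{array}\tag{3}
$$

By (B) again, $h$ has core $W\cap S$. Since $Y^+=Y\cap X^+$, the map
$$c=s\circ h|_F:F\to Q$$
is standard, with delay $k+a+b$ and core $F\cap S$. By Lemma 2, $(F,F\cap S)$ is admissible for $Q$.

Now let $z\in CH_q(P)$, and let $w\in H_q(W,F)$ be its algebraic lift, so that $\partial w=\partial_Fz$. By (3), $p_*h_*w=t^kr_*z$. Naturality of the boundary operator gives
$$t^k\,s_*\Gamma r_*z=s_*\,\partial h_*w=c_*\,\partial w\qquad\text{in }H_{q-1}(Q,*).$$
Apply $\omega i_*$. The left side lies in $CH_{q-1}(Q)$, so it is unchanged. On the right, $i_*c_*=c_*\tau$, because $c$ maps $F\setminus S$ into $B_Q$. By Lemma 5,
$$t^k\,s_*\Gamma r_*z=\omega\,c_*\,\tau\,\partial w=t^{k+a+b}\,\Omega\,\tau\,\partial_Fz .$$
Cancelling $t^k$ proves the theorem. ∎

## 6. Remarks

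**Integer coefficients.** In [SG], coefficients in $\mathbb Z$ are allowed when some index space satisfies $H_*(E,*)=\bigcup_k\ker t^k\oplus CH_*(E)$. This makes the first map in (2) bijective for that index space, and hence for all of them by (F2). That bijectivity was our only use of a field. So the proof covers this case too, and needs the hypothesis only for $A$.

**Only $F$ has to reach $N_1$.** Case 2 of [SG, §7.2] uses the claim that every orbit starting in $L_R$ reaches $N_1$. This can fail. Suppose $f(x,y)=(x/4,2y)$ near $R=\{0\}$, and take a filtration pair with $N_R=[-\varepsilon,\varepsilon]^2$ and $\varepsilon$ small. Add the closed disc of radius $\varepsilon$ about $(8\varepsilon,0)$ to both $N_R$ and $L_R$. The result is still a filtration pair, but the orbit of the centre of the disc converges to $R$ without meeting $N_1$. The proof above involves $L_R$ only through $F$ and the quotient $P$, and it covers such pairs.

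## Appendix. Lemmas 1 and 2 also give (F2)

This is not needed if one quotes [FR]. It shows that the comparison of filtration pairs has not been hidden in that citation. Lemmas 1 and 2 do not use (F2). The choice of $n$ below is the usual device for comparing index pairs; compare [Mo].

Let $E=N/L$ and $E'=N'/L'$ be index spaces for $I$. The compact sets $f^n(E^+)$ decrease to $I$. For large $n$, the set $f^n(E^+)$ therefore lies in the interior of $N'\setminus L'$. Being forward invariant, it lies in $E'^+$. Likewise $f^n(E'^+)\subseteq E^+$ for large $n$. Fix such an $n$. The set
$$U=\{x\in N:\ g^{2n}\pi_E(x)\ne*,\ f^n(x)\in N'\}$$
is a neighbourhood of $E^+$ in $N$. If $x\in U$ and $f^n(x)\in E'^+$, then $g^{2n}\pi_E(x)=f^{2n}(x)\in E^+$, so $x\in E^+$. Thus $(N,E^+)$ is admissible for $E'$.

Lemma 2 gives a standard map $N\to E'$ with core $E^+$. By (A), after composing with a power of $g$ it sends $L$ to $*$, and so it has the form $r\pi_E$ with $r$ pointed and continuous. Lemma 1, applied to $rg\pi_E$ and $gr\pi_E$, gives $g^krg=g^{k+1}r$ for large $k$. Replacing $r$ by $g^kr$, we may assume that $r$ commutes with $g$.

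Construct $r':E'\to E$ in the same way, and let $a,a'$ be the delays. Apply Lemma 1 to $r'r\pi_E$ and $\pi_E$, and to $rr'\pi_{E'}$ and $\pi_{E'}$. For large $k$ we get $g^kr'r=g^{k+a+a'}$ and $g^krr'=g^{k+a+a'}$. So $g^kr'$ is a shift inverse of $r$. ∎
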